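\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\EO}{\operatorname{EO}}
\newcommand{\hEO}{\widehat{\operatorname{EO}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\dmax}{d_{\max}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\av}[1]{\langle#1\rangle}
\let\le=\leqslant
\let\ge=\geqslant

\title{\Large\bf Cumulant expansion for Eulerian orientations\\ of non-expanding graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
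\maketitle

\begin{abstract}
An orientation of a graph is Eulerian if each vertex has as many incoming as outgoing edges.
Isaev, McKay and Zhang expressed the number of such orientations by a series of Gaussian cumulants, for expanders on $n$ vertices with degrees above $\log^8 n$.
We replace both of their assumptions by one local condition. It holds, for example, for simple graphs in which every edge lies in $\gg\log n$ triangles.
In this generality their formula is false: it must be multiplied by a theta series over a lattice of circulations.
We determine this series to all orders, with an explicit error bound, and show that the logarithmic threshold has the best possible order.
The proof bounds the contribution of each peak of a Fourier integral by its height times the contribution of the main peak.
\end{abstract}

\section{Introduction}

Our graphs have no loops, but parallel edges are allowed unless the graph is called simple.
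An orientation is \emph{Eulerian} if in-degree and out-degree agree at each vertex, and $\EO(G)$ is the number of Eulerian orientations of $G$.
Throughout, $G$ is a connected graph with $n\ge2$ vertices, all of even degree. It has edge set $E$ of size $m$, and $\tau(G)$ spanning trees.

The number $\EO(G)$ is the partition function of Pauling's ice model \cite{Pauling}, which Lieb \cite{Lieb} solved for the square lattice.
Mihail and Winkler \cite{MW} proved that computing it is \#P-complete.
Schrijver \cite{Schrijver} bounded it in terms of the degrees, and Srimani, Verstra\"ete and Yang \cite{SVY} recently improved his lower bound for regular graphs.
Isaev, McKay and Zhang \cite{IMZent} gave an upper bound in terms of $\tau(G)$.
Bencs, Borb\'enyi and Csikv\'ari \cite{BBC} showed that $\frac1n\log\EO(G)$ converges along Benjamini--Schramm convergent sequences.
These results apply widely, but they do not give asymptotic formulae.

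McKay \cite{McKay} found such a formula for complete graphs.
It was extended to dense expanders by Isaev and Isaeva \cite{II}, and to expanders with degrees at least $n^{1/3+\varepsilon}$ by Isaev, Iyer and McKay \cite{IIM}.
The starting point of this paper is the following theorem of Isaev, McKay and Zhang \cite[Theorem~1.1]{IMZ}.
Write $\log\cos x=\sum_{t\ge1}c_{2t}x^{2t}$, and put
\[
f_K(\theta)=\sum_{t=2}^Kc_{2t}\sum_{uv\in E}(\theta_u-\theta_v)^{2t}.
\]
Let $X_G$ be the Gaussian vector with coordinate sum zero and density proportional to $\exp\bigl(-\frac12\sum_{uv\in E}(\theta_u-\theta_v)^2\bigr)$.
Suppose that $G$ is simple, that its maximum degree satisfies $\dmax\gg\log^8n$, and that its Cheeger constant satisfies $h(G)\ge\gamma\dmax$ for a fixed $\gamma>0$.
Then, for every fixed $c>-1$,
\begin{equation}\label{IMZ}
\EO(G)=\frac{2^m}{\sqrt{\tau(G)}}\Bigl(\frac2\pi\Bigr)^{(n-1)/2}
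\exp\biggl(\,\sum_{r=1}^{M_0}\frac{\kappa_r(f_{K_0}(X_G))}{r!}+O(n^{-c})\biggr),
\end{equation}
where $\kappa_r$ is the cumulant of order $r$ and
\[
M_0=\biggl\lfloor\frac{(c+1)\log n}{\log\dmax-2\log\log n}\biggr\rfloor,\qquad
K_0=\biggl\lceil\frac{(c+1)\log n}{\log\dmax-\log\log n}\biggr\rceil .
\]
The authors of \cite{IMZ} expected that $\log^8n$ could be lowered to $\log^2n$.

The assumption on $h(G)$ is global. It forces logarithmic diameter, and so excludes graphs such as long chains of cliques and most powers of cycles.
In this paper we remove it. We ask only that $G$ is well connected near each edge, and we allow distant parts of $G$ to be very weakly connected.
The long cycles of $G$ then contribute a factor that is absent from \eqref{IMZ} and cannot be seen at any order of its expansion.

\subsection{Main results}

Fix one Eulerian orientation of $G$ as a reference.
For $\theta\in\R^n$, define $\nabla\theta\in\R^E$ by $(\nabla\theta)_e=\theta_v-\theta_u$ when $e$ is directed from $u$ to $v$.
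Let $\cH$ be the image of $\nabla$. The vectors in $\cH^\perp$ are the \emph{circulations}.
For $x\in\R^E$ and a cycle $Q$, let $x(Q)$ be the sum of $\pm x_e$ around $Q$, where the sign records whether $e$ is traversed forwards.
We write $\norm\cdot$ for the Euclidean norm. The effective resistance between two vertices is
\[
R(u,v)=\max\{(\theta_u-\theta_v)^2:\norm{\nabla\theta}\le1\}.
\]

\begin{df}
Let $\cC$ be a family of cycles of $G$, and put
\[
\cZ=\{x\in\R^E: x(Q)=0\text{ for all }Q\in\cC\}\supseteq\cH .
\]
We call $\cC$ \emph{$\rho$-admissible} if
\begin{itemize}\itemsep=0pt
\item[(i)] $R(u,v)\le\rho$ whenever $u$ and $v$ lie on a common cycle of $\cC$;
\item[(ii)] $x_e^2\le\rho\norm x^2$ for all $x\in\cZ$ and $e\in E$.
\end{itemize}
\end{df}

There are two easy ways to obtain such a family.
\begin{itemize}
\item[(A)] If $\cC$ spans the real cycle space, then $\cZ=\cH$ and every edge lies on a cycle of $\cC$. In this case (ii) follows from (i).
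\item[(B)] Suppose that the ends of each edge $e$ are joined in $G-e$ by $q$ edge-disjoint paths of length at most $\ell$.
Let $\cC$ consist of all cycles of length at most $\ell+1$.
Cauchy--Schwarz along these paths gives $qx_e^2\le\ell\norm x^2$ for $x\in\cZ$.
In particular, adjacent vertices have resistance at most $\ell/q$.
Since $R$ is a metric, $\cC$ is $(\ell^2/q)$-admissible.
\end{itemize}

The cycles that are not generated by $\cC$ are recorded by the lattice
\[
\Lambda=\{\omega\in\cZ\cap\cH^\perp:\omega(Q)\in\Zz\text{ for every cycle $Q$ of }G\}.
\]
Its rank is the codimension of the span of $\cC$ in the cycle space.
The reference orientation decomposes into directed cycles, so $\sum_e\omega_e$ is an integer for $\omega\in\Lambda$. Put
\[
\varepsilon(\omega)=(-1)^{\sum_e\omega_e},\qquad \vartheta=\sum_{\omega\in\Lambda}e^{-\norm\omega^2}.
\]

Next we define the cumulant series. Let $Y$ be a standard Gaussian vector in $\cH$, so that $Y$ has the law of $\nabla X_G$. Let $p_t(x)=c_{2t}\sum_ex_e^{2t}$.
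For $a\in\R^E$, let $A_j(a)$ be the coefficient of $s^j$ in the formal series $\log\Ex\exp\bigl(\sum_{t\ge2}s^{t-1}p_t(Y+a)\bigr)$.
In terms of joint cumulants,
\begin{equation}\label{Adef}
A_j(a)=\sum_{r=1}^j\frac1{r!}\sum_{\substack{t_1,\ldots,t_r\ge2\\ t_1+\cdots+t_r=j+r}}
\kappa\bigl(p_{t_1}(Y+a),\ldots,p_{t_r}(Y+a)\bigr).
\end{equation}
For $a=0$ these are the terms of \eqref{IMZ}, collected by their order of magnitude. For example, $A_1(0)=-\frac14\sum_{uv\in E}R(u,v)^2$. Finally, set
\[
\Psi_M(a)=-\tfrac12\norm a^2+\sum_{j=1}^MA_j(a),\qquad
\hEO_M(G)=\frac{2^m}{\sqrt{\tau(G)}}\Bigl(\frac2\pi\Bigr)^{(n-1)/2}e^{\Psi_M(0)} .
\]

\begin{thm}\label{main}
There is an absolute constant $C_0$ with the following property.
Let $\cC$ be a $\rho$-admissible family of cycles of $G$, and let $M$ be an integer with
\[
C_0\log m\le M\le\frac1{C_0\rho}.
\]
Then
\[
\EO(G)=\hEO_M(G)\,(\Theta_M+\delta),\qquad\abs\delta\le e^{-M}\vartheta,
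\]
where
\[
\Theta_M=\sum_{\omega\in\Lambda:\ \norm\omega^2\le M}\varepsilon(\omega)\,e^{\Psi_M(\pi\omega)-\Psi_M(0)} .
\]
Moreover, every $\omega$ in this sum satisfies
\begin{equation}\label{leading}
\Psi_M(\pi\omega)-\Psi_M(0)=-\tfrac12\pi^2\norm\omega^2+O\bigl(\rho(1+\norm\omega^2)^2\bigr).
\end{equation}
\end{thm}

Thus $\Theta_M$ is a truncated and perturbed theta series of $\Lambda$.
Neither the Cheeger constant nor the resistance between distant vertices enters the hypotheses.
When the signs do not cancel, the error is a relative one.

\begin{cor}\label{relative}
Assume the conditions of Theorem~\ref{main}.
\begin{itemize}\itemsep=0pt
\item[(a)] If $\cC$ spans the cycle space, then $\EO(G)=\hEO_M(G)\bigl(1+O(e^{-M})\bigr)$.
\item[(b)] If $\Lambda$ has rank $b\le M$ and $\varepsilon(\omega)=1$ for all $\omega\in\Lambda$, then
\[
\EO(G)=\hEO_M(G)\,\Theta_M\,\bigl(1+O(5^{b/2}e^{-M})\bigr).
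\]
\end{itemize}
\end{cor}

For instance, (a) applies to every simple chordal graph with even degrees in which each edge lies in $\gg\log n$ triangles.
Expanders are another special case, and here the range expected in \cite{IMZ} follows.

\begin{cor}\label{expanders}
Let $G$ be simple with $h(G)\ge\gamma\dmax$ for a fixed $\gamma>0$.
If $\dmax\gg\log n$, then $\EO(G)=\hEO_M(G)(1+O(e^{-M}))$ for some $M=\Theta(\dmax)$.
If $\dmax\gg\log^2n$, then \eqref{IMZ} holds as stated.
\end{cor}

Section~\ref{S:ex} shows that the new factor is needed.
For the $k$th power of the $n$-cycle with $k\gg\log n$, the ratio $\EO/\hEO_M$ tends to $1$ if $k^3\gg n$, and to a value of a Jacobi theta function if $k^3/n$ has a finite positive limit.
If $k^3\ll n$ and $k\equiv0,3\pmod4$, the ratio is asymptotic to $\sqrt{6n/(\pi k^3)}$.
We also give multigraphs with $\rho=\Theta(1/\log m)$ and $\Lambda=\{0\}$ for which no truncation of the series is asymptotically correct.

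One would like an asymptotic formula whenever $\rho\ll1/\log m$, and we have not obtained this in full.
Theorem~\ref{main} gives one when $\abs{\Theta_M}\gg e^{-M}\vartheta$.
This can fail if $\Lambda$ has exponentially many short vectors, or if the signs cancel almost completely.

\subsection{Overview of the paper}

As in \cite{McKay,IMZ}, we write $\EO(G)$ as an integral of $\prod_{uv\in E}\cos(\theta_u-\theta_v)$ over a torus.
The zeros of the integrand cut the torus into convex cells, and the integrand has one peak in each.
Theorem~\ref{dom} shows that a cell contributes at most the height of its peak times the contribution of the main cell.
This comparison loses no factor depending on the dimension, and it replaces the usual estimates away from the saddle point.
The cells indexed by $\Lambda$ give $\Theta_M$, and a counting argument shows that the other peaks have small total height.

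Section~\ref{S:cum} bounds the cumulants, using operator norms in place of the row sums used in \cite{IMZ}.
In Section~\ref{S:int} we prove Theorem~\ref{dom} and expand the integral over a single cell.
Theorem~\ref{main} and its corollaries are proved in Section~\ref{S:proof}, and Section~\ref{S:ex} contains the examples.

Several ingredients are adapted from other work.
Decomposing by winding numbers is standard for the XY model \cite{JKKN} and for oscillator networks \cite{JHSB}.
The lattice of integral flows and its dual are studied in \cite{BHN}, and a discrete Gaussian law for windings is known for dimers on the torus \cite{BdT}.
Theorem~\ref{dom} is a form of Gaussian domination \cite{FSS}, which we derive from the Pr\'ekopa--Leindler inequality.
Lemma~\ref{network} is a variant of a bound of Mingo and Speicher \cite{MS}.
Controlling a perturbation series by repeated integration by parts is a method of constructive field theory \cite{BFS,SZZ}; see \cite{KK} for other recent work on Laplace expansions in high dimension.
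The greedy step in Lemma~\ref{count} is the perceptron argument \cite{Novikoff}.

Implicit constants are absolute, except that they may depend on $\gamma$ and $c$ in Corollary~\ref{expanders} and its proof.

\section{Cumulants and cumulant series}\label{S:cum}

In this section and the next, $\{0\}\ne\cH\subseteq\cZ\subseteq\R^E$ may be any subspaces such that (ii) holds, with $\rho\le1$ and $m\ge2$.
Let $P$ be the orthogonal projection onto $\cH$, which is the covariance matrix of $Y$.
Let $z_e$ be the projection of the basis vector $\mathbf 1_e$ onto $\cZ$. Then
\begin{equation}\label{frame}
\norm{z_e}^2\le\rho,\qquad \av{z_e,Pz_f}=P_{ef},\qquad \av{z_e,w}=w_e\quad(w\in\cZ).
\end{equation}
Applying (ii) to a unit vector shows that $\rho\ge1/m$.
All the $c_{2t}$ are negative, so $\sum_t\abs{c_{2t}}=-\log\cos1<1$.

\subsection{Sums over diagrams}

A \emph{stub} of a graph is a half-edge attached to just one node.

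\begin{lemma}\label{network}
Let $\Gamma$ be a connected multigraph on nodes $1,\ldots,r$, with loops and stubs allowed.
Suppose that the degree $k_i$ of each node, counting stubs, is even and positive.
Give each node a vector $u^i\in\R^E$, and give each stub $\sigma$, attached to node $i(\sigma)$, a vector $w^\sigma\in\cZ$.
If there is at least one stub, then
\[
\biggl|\sum_{e_1,\ldots,e_r\in E}\ \prod_iu^i_{e_i}\prod_{ii'\in\Gamma}P_{e_ie_{i'}}\prod_\sigma w^\sigma_{e_{i(\sigma)}}\biggr|
\le\prod_i\norm{u^i}_\infty\,\rho^{(k_i-2)/2}\prod_\sigma\norm{w^\sigma}.
\]
If there are no stubs, the bound holds with an extra factor $\dim\cH$.
\end{lemma}

\begin{proof}
Suppose first that there are stubs, and join them all to a new node $*$.
The resulting graph is connected and has even degrees, so it has no bridge.
It can therefore be built from $*$ by adding ears. An ear is a path whose ends, possibly equal, are old nodes and whose interior nodes are new.

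We give each node an interval of time, starting with the whole line for $*$.
When an ear is added, mark one time in the interior of the interval of each of its two ends, and direct the ear from the earlier mark to the later one.
Give its interior nodes disjoint closed intervals, in order, between the two marks.
Each edge of the ear is \emph{alive} during the corresponding gap.
All marks and endpoints can be chosen distinct. At the end, the interval of node $i$ contains $k_i-2$ marks.

At each time, form a Euclidean tensor product with one factor $\cZ$ for each living edge and one factor $\R^E$ for each node other than $*$ whose interval contains that time.
As time increases, apply the following maps.
\begin{itemize}\itemsep=0pt
\item When the interval of $i$ begins, convert the factor of the arriving edge into the factor of $i$ by $w\mapsto(u^i_ew_e)_e$. The norm is at most $\norm{u^i}_\infty$.
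\item When it ends, convert the factor of $i$ into that of the departing edge by $\mathbf 1_e\mapsto z_e$. The norm is at most $1$.
\item At a mark of $i$, apply $\mathbf 1_e\mapsto\mathbf 1_e\otimes z_e$ if an edge starts there, and its adjoint if an edge ends there. The norm is at most $\sqrt\rho$.
\item At a mark of $*$, tensor with $w^\sigma$ or take the inner product with it. The norm is $\norm{w^\sigma}$.
\item During the life of each edge that is not a stub, apply $P$ once to its factor.
\end{itemize}
The composition maps $\R$ to $\R$. By \eqref{frame}, it is multiplication by the sum in the lemma. Multiplying the norms gives the bound.

If there are no stubs, cut one edge into two stubs. This keeps $\Gamma$ connected.
Write $P_{ef}=\sum_ww_ew_f$, where $w$ runs over an orthonormal basis of $\cH$, and apply the first case to each $w$.
\end{proof}

A \emph{diagram} $D$ has nodes $1,\ldots,r$, where node $i$ carries $2t_i\ge4$ labelled legs.
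Some legs are matched in pairs, and these pairs form a connected multigraph on the nodes.
Each remaining leg is either \emph{frozen} or \emph{free}.
The \emph{order} of $D$ is $j=\sum_i(t_i-1)$, so $D$ has $2(j+r)\le4j$ legs.
A node is \emph{odd} if it has an odd number of free legs.
Given $a\in\cZ$, the \emph{value} of $D$ is the polynomial
\[
D(x)=\sum_{e_1,\ldots,e_r\in E}\ \prod_{\text{pairs}}P_{e_ie_{i'}}\prod_{\text{frozen legs}}a_{e_i}\prod_{\text{free legs}}x_{e_i},
\]
where $i$ and $i'$ denote the nodes carrying the legs in question.

\begin{lemma}\label{diagram}
Let $D$ have order $j$, with $q$ frozen legs, $\ell$ free legs and at most two odd nodes.
If $x\in\cZ$ and $\norm x_\infty\le B\sqrt\rho$, then
\[
\abs{D(x)}\le m\,\rho^j\norm a^qB^\ell .
\]
The same holds if different free legs carry different vectors $x$ satisfying these conditions.
If $\ell=0$, the factor $m$ can be replaced by $1$ when $q>0$, and by $\dim\cH$ when $q=0$.
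\end{lemma}

\begin{proof}
If $D$ is a single node with all legs free, then $\abs{D(x)}\le m(B\sqrt\rho)^{2j+2}$, which suffices.
Otherwise, select one free leg at each of the $o\le2$ odd nodes.
Regard the selected and frozen legs as stubs, and absorb the other $\ell-o$ free legs into the vectors $u^i$.
All degrees are now even and positive, and $\sum_i(k_i-2)/2=j-(\ell-o)/2$.
Since $\norm x\le B\sqrt{\rho m}$, Lemma~\ref{network} gives the bound $\rho^j\norm a^qB^\ell(\rho m)^{o/2}$, with an extra factor $\dim\cH$ if $o=q=0$.
\end{proof}

\subsection{Bounds on the cumulants in Theorem \ref{main}}

\begin{thm}\label{coeff}
There is an absolute constant $C_1$ such that the following hold for all $j\ge1$.
\begin{itemize}\itemsep=0pt
\item[(a)] For $a=0$, the absolute values of the terms in \eqref{Adef} sum to at most $(C_1\rho j)^j\dim\cH$.
\item[(b)] For $a\in\cZ$,
\[
\abs{A_j(a)-A_j(0)}\le(j+\norm a^2)\bigl(C_1\rho(j+\norm a^2)\bigr)^j .
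\]
\end{itemize}
\end{thm}

\begin{proof}
Expand each factor $Y_e+a_e$ and apply Wick's formula for cumulants \cite[Theorem~2.2]{IMZ}.
It shows that the joint cumulant in \eqref{Adef} equals $\prod_ic_{2t_i}$ times the sum of the values of all diagrams with parameters $t_1,\ldots,t_r$ and no free legs.
Put $t=j+r\le2j$. At most $\binom{2t}q(2t)^{t-q/2}$ of these diagrams have $q$ frozen legs.
There are $2^{j-1}$ choices of $(r;t_1,\ldots,t_r)$, and $(2t)^r/r!\le e^{4j}$.

The diagrams with $q=0$ give $A_j(0)$. By Lemma~\ref{diagram}, their total absolute contribution is at most $2^je^{4j}(4j\rho)^j\dim\cH$. This proves (a).

For $q>0$, connectedness requires $t-q/2\ge r-1$, and hence
\[
(2t)^{t-q/2}\norm a^q\le(2t)^{r-1}\max\{2t,\norm a^2\}^{j+1}.
\]
By Lemma~\ref{diagram}, these diagrams contribute at most $2^j16^je^{4j}\rho^j(4j+\norm a^2)^{j+1}$ in absolute value. This proves (b).
\end{proof}

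\section{Cumulant expansion of multidimensional integrals}\label{S:int}

Let $\phi(u)=\cos u$ for $\abs u<\pi/2$, and let $\phi(u)=0$ otherwise. For $0<s\le1$ and $x,a\in\R^E$, define
\[
F_s(x)=\prod_{e\in E}\phi(\sqrt s\,x_e)^{1/s},\qquad
I(a)=(2\pi)^{-\dim\cH/2}\int_{\cH+a}F_1 .
\]
Integrals are taken with respect to Lebesgue measure on the affine subspace.
Note that $F_s(x)\le e^{-\norm x^2/2}$, and that the two sides agree in the limit $s\to0$.

\subsection{Comparison with the central integral}

We use the Pr\'ekopa--Leindler inequality in the following form; see \cite{Gardner}.
If $g,g_1,g_2$ are nonnegative integrable functions on a Euclidean space and $g(\frac{y+y'}2)^2\ge g_1(y)g_2(y')$ for all $y,y'$, then $(\int g)^2\ge\int g_1\int g_2$.

\begin{thm}\label{dom}
For every $a\in\R^E$ and every nonempty convex set $\varOmega\subseteq\cH+a$,
\[
\int_\varOmega F_s\le\Bigl(\sup_\varOmega F_s\Bigr)\int_\cH F_s .
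\]
\end{thm}

\begin{proof}
If $\abs{v+u}$ and $\abs{v-u}$ are less than $\pi/2$, then so are $\abs u$ and $\abs v$. Also,
\[
\cos(v+u)\cos(v-u)=\cos^2u\cos^2v-\sin^2u\sin^2v.
\]
Hence $\phi(v+u)\phi(v-u)\le\phi(u)^2\phi(v)^2$ for all real $u,v$. It follows that
\begin{equation}\label{midpoint}
F_s(x)F_s(x')\le F_s\Bigl(\frac{x+x'}2\Bigr)^{2}F_s\Bigl(\frac{x-x'}2\Bigr)^{2}.
\end{equation}
For $y\in\cH$, let $g_1(y)=F_s(a+y)$ if $a+y\in\varOmega$, and let $g_1(y)=0$ otherwise.
Put $g_2(y)=g_1(-y)$ and $g(y)=F_s(y)\sup_\varOmega F_s$.
If $x=a+y$ and $x'=a-y'$ lie in $\varOmega$, then so does their midpoint, and $(x-x')/2=(y+y')/2$.
Thus \eqref{midpoint} verifies the hypothesis of the Pr\'ekopa--Leindler inequality, and the theorem follows.
\end{proof}

Taking $\varOmega=\cH+a$ gives
\begin{equation}\label{gauss}
I(a)\le e^{-\norm a^2/2}I(0)\qquad(a\in\cH^\perp).
\end{equation}
Now take $\varOmega$ to be each of the $2m$ sets $\{x\in\cH+a:\pm x_e\ge\lambda\}$, where $\lambda>0$. Using (ii), we get
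\begin{equation}\label{tail}
\int_{x\in\cH+a,\ \norm x_\infty\ge\lambda}F_s\le2m\,e^{-\lambda^2/(2\rho)}\int_\cH F_s\qquad(a\in\cZ).
\end{equation}

\subsection{Expansion of a single integral}

\begin{thm}\label{single}
There is an absolute constant $C_2$ such that, if $C_2\log m\le M\le1/(C_2\rho)$ and $a\in\cZ\cap\cH^\perp$ satisfies $\norm a^2\le10M$, then
\[
I(a)=\exp\bigl(\Psi_M(a)+O(e^{-2M})\bigr).
\]
\end{thm}

\begin{proof}
Let $\beta=1/10$ and $B=\beta/\sqrt\rho$. Then $C_2M/100\le B^2\le m$.
We take $C_2$ large enough for all the inequalities below. Define
\begin{gather*}
\Phi(x)=\min\bigl\{1,\max\{0,\,2-2\norm x_\infty/\beta\}\bigr\},\\
U_s=\int_{\cH+a}\Phi F_s,\qquad T_s=\int_{x\in\cH+a,\ \norm x_\infty\ge\beta/2}F_s .
\end{gather*}

\emph{Step 1: the cutoff.}
By (ii), $\norm a_\infty\le\sqrt{10M\rho}\le\beta/4$. If $y\in\cH$ and $\norm y_\infty\le\beta/4$, then $\Phi(a\pm y)=1$ and
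\[
\frac{F_s(a+y)F_s(a-y)}{F_s(y)^2}
=\prod_e\biggl(1-\frac{\sin^2(\sqrt s\,a_e)}{\cos^2(\sqrt s\,y_e)}\biggr)^{1/s}\ge e^{-2\norm a^2}.
\]
Pair $y$ with $-y$, apply the AM--GM inequality, and use \eqref{tail} on $\cH$. This gives
\[
U_s\ge e^{-\norm a^2}\bigl(1-2me^{-B^2/32}\bigr)\int_\cH F_s\ge\tfrac12e^{-10M}\int_\cH F_s .
\]
A second use of \eqref{tail} yields
\begin{equation}\label{TU}
T_s/U_s\le4m\,e^{10M-B^2/8}\le e^{-3M}.
\end{equation}

\emph{Step 2: integration by parts.}
Write $x=a+y$ with $y\in\cH$. On the support of $\Phi$,
\[
F_s(x)=\exp\bigl(-\tfrac12\norm a^2-\tfrac12\norm y^2+V_s(x)\bigr),\qquad V_s=\sum_{t\ge2}s^{t-1}p_t .
\]
Let $\av g=U_s^{-1}\int_{\cH+a}g\,\Phi F_s$. Then
\begin{equation}\label{logder}
s\frac d{ds}\log U_s=\sum_{t\ge2}(t-1)s^{t-1}\av{p_t}.
\end{equation}

Let $D$ be a diagram as in Lemma~\ref{diagram}, and choose one of its free legs.
Separating the factor carried by this leg, write $D(x)=\sum_e(a_e+y_e)g_e(x)$.
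Let $\partial_e$ be the derivative in the direction $P\mathbf 1_e$, so that $\partial_ex_f=P_{ef}$.
Since $\Phi$ is Lipschitz with compact support, Gaussian integration by parts replaces $y_e$ by $\partial_e$ acting on $g_e\Phi e^{V_s}$. Therefore
\begin{equation}\label{ibp}
\av D=\av{D^\circ}+\sum_\lambda\av{D^\lambda}+\sum_{t\ge2}2t\,c_{2t}\,s^{t-1}\av{D^{(t)}}+\Delta(D).
\end{equation}
Here $D^\circ$ is obtained by freezing the chosen leg, and $D^\lambda$ by pairing it with another free leg $\lambda$.
The diagram $D^{(t)}$ is obtained by pairing it with a leg of a new node, whose other $2t-1$ legs are free.
The last term is
\[
\Delta(D)=U_s^{-1}\int_{\cH+a}F_s\sum_eg_e\,\partial_e\Phi .
\]

The vector $(\partial_e\Phi)_e$ is the gradient of $\Phi$ along $\cH$. It vanishes unless $\beta/2\le\norm x_\infty\le\beta$.
By (ii), its Euclidean norm is at most $2\sqrt\rho/\beta$, so its coordinates are at most $2\rho/\beta\le\beta$ in absolute value.
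Lemma~\ref{diagram} applies with this vector on the chosen leg. With \eqref{TU}, we obtain
\begin{equation}\label{twobounds}
\abs{\av D}\le m\rho^j\norm a^qB^\ell,\qquad\abs{\Delta(D)}\le e^{-3M}m\rho^j\norm a^qB^\ell .
\end{equation}

\emph{Step 3: iteration.}
The right side of \eqref{logder} is a linear combination of one-node diagrams.
Apply \eqref{ibp} repeatedly to every diagram that has a free leg and order at most $M$.
Choose the leg by a rule independent of $s$, taking it at an odd node whenever there is one.
A step changes the parity of the chosen node and of at most one other node, counting a new node as initially even.
Hence no diagram ever has more than two odd nodes.
Each step increases the order, or keeps the order and reduces the number of free legs, so the process has bounded depth.

A diagram of order $j$ appears with a coefficient $\mu s^j$, where $\mu$ does not depend on $s$. Give it the weight
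\[
W=\abs\mu\,(e^3\rho)^j\norm a^qB^\ell .
\]
Put $\xi=e^{3/2}\beta<1/2$, and note that
\[
\sum_{t\ge2}2t\abs{c_{2t}}\xi^{2t-2}=\frac{\tan\xi}\xi-1<\frac1{10}.
\]
A diagram that is expanded has at most $4M$ legs. So the diagrams replacing it in \eqref{ibp} have total weight at most
\[
\biggl(\frac{\norm a}B+\frac{4M}{B^2}+\frac1{10}\biggr)W\le\frac W2 .
\]
The initial diagrams have total weight at most $B^2/10$.
Hence all the diagrams that ever appear have total weight at most $m$, and every sum involved converges absolutely.

At the end there are three kinds of terms.
Diagrams of order at most $M$ without free legs are constants, and they contribute a polynomial $\sum_{j=1}^MD_js^j$.
By \eqref{twobounds}, the diagrams of order greater than $M$ contribute at most $sm^2e^{-3M}$ in absolute value, and so do the terms $\Delta(D)$. Thus
\begin{equation}\label{ode}
\biggl|s\frac d{ds}\log U_s-\sum_{j=1}^MD_js^j\biggr|\le2sm^2e^{-3M}.
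\end{equation}

\emph{Step 4: the coefficients.}
Run the same iteration with $\av g$ replaced by the formal power series $\Ex[g\,e^{V_s}]/\Ex[e^{V_s}]$, where $g$ and $V_s$ are evaluated at $Y+a$.
Then \eqref{ibp} holds without $\Delta(D)$, and the diagrams of order greater than $M$ contribute a multiple of $s^{M+1}$.
The right side of \eqref{logder} becomes $\sum_jjA_j(a)s^j$. Consequently $D_j=jA_j(a)$.

Divide \eqref{ode} by $s$ and integrate over $(0,1]$. With $U_0=\lim_{s\to0}U_s$, this gives
\[
\log U_1-\log U_0=\sum_{j=1}^MA_j(a)+O(e^{-2M}).
\]
By \eqref{TU} and its limit as $s\to0$, the numbers $U_1$ and $U_0$ equal $(2\pi)^{\dim\cH/2}I(a)$ and $(2\pi)^{\dim\cH/2}e^{-\norm a^2/2}$, respectively, up to factors $1+O(e^{-3M})$. The theorem follows.
\end{proof}

\section{Eulerian orientations and the proof of Theorem \ref{main}}\label{S:proof}

We return to the graph $G$ and assume the conditions of Theorem~\ref{main}, with $C_0$ sufficiently large.
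Since $m\ge n$, we have $\rho\log n\le C_0^{-2}$.

\subsection{Preliminaries}

Let $\Lambda_G$ be the lattice of all circulations $\omega$ such that $\omega(Q)\in\Zz$ for every cycle $Q$.
Thus $\Lambda=\Lambda_G\cap\cZ$, and $\varepsilon(\omega)$ is defined on $\Lambda_G$ as before.

\begin{lemma}\label{cells}
We have
\[
\EO(G)=\frac{2^m}{\sqrt{\tau(G)}}\Bigl(\frac2\pi\Bigr)^{(n-1)/2}\sum_{\omega\in\Lambda_G}\varepsilon(\omega)I(\pi\omega).
\]
\end{lemma}

\begin{proof}
The number $\EO(G)$ is the constant term of $\prod_{uv\in E}(z_u/z_v+z_v/z_u)$. Substitute $z_u=e^{i\theta_u}$.
Because the degrees are even, the product has period $\pi$ in each $\theta_u$. It is also unchanged by a common shift of all the $\theta_u$. Fixing $\theta_n=0$, we get
\[
\EO(G)=2^m\pi^{1-n}\int_{(\R/\pi\Zz)^{n-1}}\prod_e\cos\,(\nabla\theta)_e\,d\theta .
\]
Wherever the integrand is nonzero, write $x=\nabla\theta+\pi\nu$ with $\nu\in\Zz^E$ and $\norm x_\infty<\pi/2$.
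The map $\theta\mapsto x$ is a bijection from this set onto $(\cH+\pi\Zz^E)\cap(-\pi/2,\pi/2)^E$.
By the matrix-tree theorem, it multiplies volumes by $\sqrt{\tau(G)}$.

The projection of $\Zz^E$ onto $\cH^\perp$ is $\Lambda_G$.
Indeed, projection preserves sums around cycles, and any $\omega\in\Lambda_G$ becomes integral after subtracting the vector of $\cH$ that agrees with it on a spanning tree.
So $\cH+\pi\Zz^E$ is the disjoint union of the sets $\cH+\pi\omega$ for $\omega\in\Lambda_G$.
The all-ones vector is a circulation, so $\sum_e\nu_e=\sum_e\omega_e$ when $x\in\cH+\pi\omega$.
The integrand therefore equals $\varepsilon(\omega)F_1(x)$ on that set.
\end{proof}

We will use two standard consequences of Poisson summation, valid for any lattice $\Lambda$ of rank $b$ in $\R^E$:
\begin{equation}\label{poisson}
\sum_{\omega\in\Lambda}e^{-\norm{\omega+x}^2}\le\sum_{\omega\in\Lambda}e^{-\norm\omega^2}\le5^{b/2}\sum_{\omega\in\Lambda}e^{-5\norm\omega^2}\qquad(x\in\R^E).
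\end{equation}

\subsection{The cells outside $\Lambda$}

Consider $\omega\in\Lambda_G$ with $I(\pi\omega)>0$.
Let $x$ maximise $F_1$ on $\cH+\pi\omega$, and define the \emph{energy} $\cE(\omega)=-\log F_1(x)$.
By Theorem~\ref{dom} and the bound $F_1(x)\le e^{-\norm x^2/2}$,
\begin{equation}\label{energy}
I(\pi\omega)\le e^{-\cE(\omega)}I(0),\qquad\cE(\omega)\ge\tfrac12\norm x^2\ge\tfrac12\pi^2\norm\omega^2 .
\end{equation}
Choose $\theta$ with $x\equiv\nabla\theta\pmod\pi$, and put $\zeta_u=e^{2i\theta_u}$.
For an edge $e=uv$ we have $\abs{\zeta_u-\zeta_v}=2\abs{\sin x_e}$, so
\begin{equation}\label{dirichlet}
\norm{\nabla\zeta}^2\le8\,\cE(\omega).
\end{equation}
Note that $x(Q)=\pi\omega(Q)$ for every cycle $Q$. We also need the following observation.
\begin{equation}\label{half}
\text{If $\{\zeta_u:u\in Q\}$ lies in an open half of the unit circle, then $x(Q)=0$.}
\end{equation}
Indeed, the $\theta_u$ for $u\in Q$ then have representatives modulo $\pi$ that differ pairwise by less than $\pi/2$. With these representatives, $x=\nabla\theta$ along $Q$.

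\begin{lemma}\label{count}
For every $N>0$, the vectors $\omega\in\Lambda_G$ with $I(\pi\omega)>0$ and $\cE(\omega)\le N$ lie in at most $e^{N/2}$ cosets of $\Lambda$.
\end{lemma}

\begin{proof}
We give each such $\omega$ one of at most $e^{N/2}$ labels, and show that the label determines the coset.
Let $\eta>0$ be a sufficiently small absolute constant.
Call $u$ and $v$ \emph{close} if $R(u,v)\le\rho$.
Vertices on a common cycle of $\cC$ are close by (i), and adjacent vertices are close by (ii).

For a close ordered pair, fix $g^{uv}\in\R^n$ such that $\av{\nabla g^{uv},\nabla y}=y_u-y_v$ for all $y$. Then $\norm{\nabla g^{uv}}^2=R(u,v)\le\rho$.
Let $y$ be the real or imaginary part of $\zeta$, and start with $w=0$.
While some close pair has $(y-w)_u-(y-w)_v>\eta$, add $(\eta/\rho)g^{uv}$ to $w$.
Each step reduces $\norm{\nabla(y-w)}^2$ by at least $\eta^2/\rho$. By \eqref{dirichlet}, there are at most $8N\rho/\eta^2$ steps.
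Combining the two parts, we obtain $w\in\mathbb C^n$ such that
\begin{equation}\label{approx}
\abs{(\zeta_u-\zeta_v)-(w_u-w_v)}\le2\eta\quad\text{for all close $u,v$.}
\end{equation}
The number of possibilities for $w$ is at most $n^{32N\rho/\eta^2}\le e^{N/4}$.

Call an edge $e=uv$ \emph{critical} if $\abs{w_u-w_v}\ge1.998$. This depends only on $w$.
By \eqref{approx}, a critical edge has $\abs{\sin x_e}\ge0.9985$, and hence $\cos x_e\le1/16$.
So there are at most $N/\log16$ critical edges.
Every other edge has $\abs{\sin x_e}\le0.9995$, and hence $\abs{x_e}\le\pi/2-0.03$.
The label of $\omega$ consists of $w$ and the signs of $x_e$ on the critical edges.
There are at most $e^{N/4}\,2^{N/\log16}=e^{N/2}$ labels.

Suppose that $\omega$ and $\omega'$ have the same label, and use primes for the objects belonging to $\omega'$.
Let $Q\in\cC$, choose $v\in Q$, and put $\lambda=\zeta'_v-\zeta_v$. By \eqref{approx},
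\[
\abs{\zeta'_u-\zeta_u-\lambda}\le4\eta\qquad(u\in Q).
\]

First suppose that $\abs\lambda^2>12\eta$. For $u\in Q$ we have $\abs{\zeta_u+\lambda}^2\le(1+4\eta)^2\le1+12\eta$, so $\operatorname{Re}(\bar\lambda\zeta_u)<0$.
In the same way, $\operatorname{Re}(\bar\lambda\zeta'_u)>0$. By \eqref{half}, $x(Q)=x'(Q)=0$.

Now suppose that $\abs\lambda^2\le12\eta$. Then $\theta'_u\equiv\theta_u+\psi_u\pmod\pi$ for $u\in Q$, with $\abs{\psi_u}\le0.01$.
On each edge $e$ of $Q$, the number $x'_e-x_e-(\nabla\psi)_e$ is a multiple of $\pi$.
We have $\abs{x'_e-x_e}\le\pi/2$ if $e$ is critical, since the signs agree, and $\abs{x'_e-x_e}\le\pi-0.06$ otherwise.
So this multiple is zero, and again $x(Q)=x'(Q)$.

Thus $\omega-\omega'\in\Lambda_G\cap\cZ=\Lambda$.
\end{proof}

\begin{lemma}\label{outside}
$\displaystyle\sum_{\omega\in\Lambda_G\setminus\Lambda}I(\pi\omega)=O\bigl(e^{-1/(16\rho)}\vartheta\bigr)\,I(0)$.
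\end{lemma}

\begin{proof}
Let $\omega\notin\Lambda$ with $I(\pi\omega)>0$. Some $Q\in\cC$ has $x(Q)\ne0$.
By \eqref{half}, it contains vertices $u,v$ with $\abs{\zeta_u-\zeta_v}^2\ge2$.
Then (i) and \eqref{dirichlet} give $2\le8\rho\,\cE(\omega)$, that is, $\cE(\omega)\ge1/(4\rho)$.

If $N-1<\cE(\omega)\le N$, then \eqref{energy} and $\pi^2/8>1$ give
\[
I(\pi\omega)\le e^{-3(N-1)/4}e^{-\norm\omega^2}I(0).
\]
By Lemma~\ref{count} and \eqref{poisson}, these $\omega$ contribute at most $e^{N/2}e^{-3(N-1)/4}\vartheta I(0)$ in total.
Summing over integers $N\ge1/(4\rho)$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{cells},
\[
\EO(G)/\hEO_M(G)=e^{-\Psi_M(0)}\sum_{\omega\in\Lambda_G}\varepsilon(\omega)I(\pi\omega).
\]
Theorem~\ref{single} gives $I(0)=O(e^{\Psi_M(0)})$.
The terms with $\omega\notin\Lambda$ therefore contribute $O(e^{-2M}\vartheta)$, by Lemma~\ref{outside}.
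So do the terms with $\omega\in\Lambda$ and $\norm\omega^2>M$, by \eqref{gauss}.
For each remaining term, Theorem~\ref{single} and \eqref{gauss} give
\[
I(\pi\omega)=e^{\Psi_M(\pi\omega)}+O\bigl(e^{-2M}e^{-\norm\omega^2}\bigr)e^{\Psi_M(0)} .
\]
Hence $\delta=O(e^{-2M}\vartheta)$, and $\abs\delta\le e^{-M}\vartheta$ when $C_0$ is large.

For $j\le M$ and $\norm a^2\le10M$, we have $C_1\rho(j+\norm a^2)\le1/2$. Theorem~\ref{coeff}(b) then gives
\[
\abs{A_j(a)-A_j(0)}\le C_1\rho\,(j+\norm a^2)^2\,2^{1-j}.
\]
Summing over $j$ proves \eqref{leading}.
\end{proof}

Since $\rho M\le1/C_0$, we may also assume that
\begin{equation}\label{small}
\text{the error term in \eqref{leading} is at most $0.05\,(1+\norm\omega^2)$ in absolute value.}
\end{equation}

\begin{proof}[Proof of Corollary \ref{relative}]
In (a) we have $\Lambda=\{0\}$, so $\Theta_M=\vartheta=1$.
In (b), each term of $\Theta_M$ is at least $\frac12e^{-5\norm\omega^2}$, by \eqref{small}.
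So \eqref{poisson} gives $\vartheta\le5^{b/2}(2\Theta_M+e^{-4M}\vartheta)$.
As $b\le M$, it follows that $\vartheta=O(5^{b/2}\Theta_M)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{expanders}]
By Cheeger's inequality \cite{Mohar}, the second smallest Laplacian eigenvalue satisfies $\lambda_2\ge h(G)^2/(2\dmax)$.
Also $R(u,v)\le2/\lambda_2$ for all $u,v$. So the family of all cycles is $\rho$-admissible with $\rho=4/(\gamma^2\dmax)$.
The first claim is Corollary~\ref{relative}(a) with $M=\lfloor1/(C_0\rho)\rfloor$.

Now let $\dmax\gg\log^2n$. Then $M_0,K_0=o(\log n)$, so $M_0K_0\le M$ for large $n$.
By multilinearity, the sum in \eqref{IMZ} consists of some of the terms of $\Psi_M(0)$.
It includes every term of order less than $J=\min\{M_0+1,K_0\}$.
By Theorem~\ref{coeff}(a), the omitted terms total at most
\[
\sum_{j=J}^Mn(C_1\rho j)^j\le2n(C_1\rho J)^J .
\]
For large $n$ we have $C_1\rho J\le\log n/\dmax$. The definitions of $M_0$ and $K_0$ give $J\log(\dmax/\log n)\ge(c+1)\log n$.
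So this total is $O(n^{-c})$, as is $e^{-M}$.
\end{proof}

\section{Powers of cycles and similar counts}\label{S:ex}

\subsection{Cayley graphs of abelian groups}

Let $\mathcal A$ be an abelian group of order $n$. Let $S$ be a generating set of size $k\ge2$ with $S\cap(-S)=\emptyset$.
The Cayley graph has an edge $(g,s)$ from $g$ to $g+s$ for each $g\in\mathcal A$ and $s\in S$. These directions form our reference orientation.
For a character $\chi$ of $\mathcal A$, let $\omega^\chi\in\R^E$ take the value $\omega^\chi_s\in(-\frac12,\frac12]$ on every edge $(g,s)$, where $\chi(s)=e^{2\pi i\omega^\chi_s}$.

\begin{thm}\label{cayley}
If $G$ is such a Cayley graph and $C_0\log(kn)\le M\le(k-1)/(6C_0)$, then
\[
\frac{\EO(G)}{\hEO_M(G)}=\sum_{\chi:\ \norm{\omega^\chi}^2\le M}(-1)^{n\sum_s\omega^\chi_s}\,e^{\Psi_M(\pi\omega^\chi)-\Psi_M(0)}+O(ne^{-M}).
\]
\end{thm}

\begin{proof}
Let $\cC$ consist of the $4$-cycles $g,\,g+s,\,g+s+t,\,g+t$ with distinct $s,t\in S$. Then $x\in\cZ$ means that
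\begin{equation}\label{square}
x_{(g+t,s)}-x_{(g,s)}=x_{(g+s,t)}-x_{(g,t)}\qquad(g\in\mathcal A;\ s,t\in S).
\end{equation}
These cycles join the ends of each edge by $k-1$ edge-disjoint paths of length $3$.
As in (B), $x_e^2\le3\norm x^2/(k-1)$ on $\cZ$, and $\cC$ is $\rho$-admissible with $\rho=6/(k-1)$.

Equation \eqref{square} says that the translate of $x$ by $t$ differs from $x$ by a vector of $\cH$.
If $x$ is a circulation, this difference also lies in $\cH^\perp$, so it is zero.
Thus $\cZ\cap\cH^\perp$ consists of the translation-invariant vectors $(\omega_s)_{s\in S}$.
Such a vector lies in $\Lambda$ exactly when $s\mapsto e^{2\pi i\omega_s}$ extends to a character, and $\norm\omega^2=n\sum_s\omega_s^2$.
By \eqref{poisson},
\[
\vartheta\le n\Bigl(\sum_{j\in\Zz}e^{-nj^2}\Bigr)^k=O(n).
\]
If $\norm\omega^2\le M$, then (ii) gives $\abs{\omega_s}\le C_0^{-1/2}<1/3$, so $\omega=\omega^\chi$ for a unique $\chi$. Now apply Theorem~\ref{main}.
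\end{proof}

The $k$th power $C_n^k$ of the $n$-cycle, with $2k<n$, is the case $\mathcal A=\Zz/n\Zz$ and $S=\{1,\ldots,k\}$.

\begin{cor}\label{powers}
Let $k\gg\log n$, $M=\lfloor(k-1)/(6C_0)\rfloor$ and $\alpha=k(k+1)(2k+1)/(6n)$. Then
\[
\frac{\EO(C_n^k)}{\hEO_M(C_n^k)}=\sum_{j\in\Zz}(-1)^{jk(k+1)/2}e^{-\pi^2\alpha j^2/2}+O\Bigl(\frac{1+\alpha^{-1/2}}k\Bigr).
\]
If $k\equiv0,3\pmod4$, then Theorem~\ref{cayley} determines $\EO(C_n^k)$ with relative error $e^{-\Omega(k)}$.
\end{cor}

\begin{proof}
Let $\omega\in\Lambda$ with $\norm\omega^2\le M$. For $s<k$, the number $\omega_{s+1}-\omega_s-\omega_1$ is an integer of absolute value less than $1$.
Hence $\omega_s=js/n$ for some $j\in\Zz$. Conversely, each $j$ gives a vector of $\Lambda$, with $\norm\omega^2=\alpha j^2$ and $\sum_e\omega_e=jk(k+1)/2$.
By \eqref{leading} and \eqref{small}, the corresponding term differs from $\varepsilon(\omega)e^{-\pi^2\alpha j^2/2}$ by
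\[
O\bigl(k^{-1}(1+\alpha j^2)^2e^{-4\alpha j^2}\bigr).
\]
Summing over $j$ gives the stated error, since the terms with $\alpha j^2>M$ contribute $O(ne^{-M})$.
If $k\equiv0,3\pmod4$, all the terms are positive, so $\Theta_M\ge1$.
\end{proof}

For $k\equiv0,3\pmod4$ and $\alpha\to0$, the sum over $j$ is asymptotic to $\sqrt{2/(\pi\alpha)}$. This is the ratio stated in the introduction.
If $\alpha$ tends to a positive constant, the sum is bounded away from $1$ for either choice of sign.
The comparison of truncations in the proof of Corollary~\ref{expanders} used only $\rho=O(1/\dmax)$ and $\dmax\gg\log^2n$.
So \eqref{IMZ} with $c>0$ fails for these graphs, even though their degree is of order $n^{1/3}$.

\subsection{The logarithmic threshold}

Let $G_{n,k}$ be the path on $n$ vertices with each edge replaced by $k$ parallel edges, where $k\ge2$ is even.
Its $2$-cycles span the cycle space and form a $(1/k)$-admissible family.
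The next theorem shows that the error $e^{-\Theta(1/\rho)}$ in Corollary~\ref{relative}(a) cannot be improved, apart from the constant in the exponent.
It also shows that no truncation is asymptotically correct when $k\le\frac14\log n$.

\begin{thm}
For every $M\ge0$,
\[
\bigl|\log\EO(G_{n,k})-\log\hEO_M(G_{n,k})\bigr|\ge\frac{n-1}{40k}\,e^{-\pi k}.
\]
\end{thm}

\begin{proof}
We have $\EO(G_{n,k})=\binom k{k/2}^{n-1}$ and $\tau(G_{n,k})=k^{n-1}$. Hence
\[
\EO/\hEO_0=e^{(n-1)g(k)},\qquad
e^{g(k)}=2^{-k}\binom k{k/2}\sqrt{\frac{\pi k}2}=\sqrt{\frac k{2\pi}}\int_{-\pi/2}^{\pi/2}\cos^ku\,du .
\]
The vector $Y$ is constant on each bundle of parallel edges, and its values on different bundles are independent with variance $1/k$.
So $A_j(0)=(n-1)\alpha_jk^{-j}$, where $\sum_j\alpha_jk^{-j}$ is the asymptotic series of $g(k)$ given by Laplace's method.
By Binet's formula for $\log\Gamma$ and the partial fraction expansion of $\tanh$,
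\[
g(k)=-\int_0^\infty\frac{\tanh(v/2)}{2v}\,e^{-kv}\,dv
=-\sum_{l\ge1,\ l\text{ odd}}\ \int_0^\infty\frac{2e^{-kv}}{v^2+\pi^2l^2}\,dv .
\]
Expand each fraction as a finite geometric series in $v^2$ with $N=\lceil M/2\rceil$ terms. This gives
\[
\biggl|g(k)-\sum_{j=1}^M\alpha_jk^{-j}\biggr|
=\sum_{l\ge1,\ l\text{ odd}}\ \int_0^\infty\Bigl(\frac v{\pi l}\Bigr)^{2N}\frac{2e^{-kv}}{v^2+\pi^2l^2}\,dv .
\]
The part with $l=1$ and $\pi\le v\le\pi+1/k$ is already at least $e^{-\pi k}/(40k)$.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BHN} R. Bacher, P. de la Harpe and T. Nagnibeda, The lattice of integral flows and the lattice of integral cuts on a finite graph, \emph{Bull. Soc. Math. France} 125 (1997), 167--198.

\bibitem{BBC} F. Bencs, M. Borb\'enyi and P. Csikv\'ari, Number of Eulerian orientations for Benjamini--Schramm convergent graph sequences, arXiv:2409.18012.

\bibitem{BdT} C. Boutillier and B. de Tili\`ere, Loop statistics in the toroidal honeycomb dimer model, \emph{Ann. Probab.} 37 (2009), 1747--1777.

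\bibitem{BFS} D. Brydges, J. Fr\"ohlich and A. Sokal, A new proof of the existence and nontriviality of the continuum $\varphi^4_2$ and $\varphi^4_3$ quantum field theories, \emph{Comm. Math. Phys.} 91 (1983), 141--186.

\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, \emph{Comm. Math. Phys.} 50 (1976), 79--95.

\bibitem{Gardner} R. J. Gardner, The Brunn--Minkowski inequality, \emph{Bull. Amer. Math. Soc.} 39 (2002), 355--405.

\bibitem{II} M. Isaev and K. Isaeva, Asymptotic enumeration of Eulerian orientations for graphs with strong mixing properties, \emph{Diskretn. Anal. Issled. Oper.} 20 (2013).

\bibitem{IIM} M. Isaev, T. Iyer and B. D. McKay, Asymptotic enumeration of orientations of a graph as a function of the out-degree sequence, \emph{Electron. J. Combin.} 27 (2020), P1.26.

\bibitem{IMZ} M. Isaev, B. D. McKay and R.-R. Zhang, Cumulant expansion for counting Eulerian orientations, arXiv:2309.15473.

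\bibitem{IMZent} M. Isaev, B. D. McKay and R.-R. Zhang, Correlation between residual entropy and spanning tree entropy of ice-type models on graphs, arXiv:2409.04989.

\bibitem{JHSB} S. Jafarpour, E. Y. Huang, K. D. Smith and F. Bullo, Flow and elastic networks on the $n$-torus: geometry, analysis, and computation, \emph{SIAM Rev.} 64 (2022), 59--104.

\bibitem{JKKN} J. V. Jos\'e, L. P. Kadanoff, S. Kirkpatrick and D. R. Nelson, Renormalization, vortices, and symmetry-breaking perturbations in the two-dimensional planar model, \emph{Phys. Rev. B} 16 (1977), 1217--1241.

\bibitem{KK} A. Katsevich and A. Katsevich, High-dimensional Laplace asymptotics up to the concentration threshold, arXiv:2602.23151.

\bibitem{Lieb} E. H. Lieb, Residual entropy of square ice, \emph{Phys. Rev.} 162 (1967), 162--172.

\bibitem{McKay} B. D. McKay, The asymptotic numbers of regular tournaments, Eulerian digraphs and Eulerian oriented graphs, \emph{Combinatorica} 10 (1990), 367--377.

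\bibitem{MW} M. Mihail and P. Winkler, On the number of Eulerian orientations of a graph, \emph{Algorithmica} 16 (1996), 402--414.

\bibitem{MS} J. A. Mingo and R. Speicher, Sharp bounds for sums associated to graphs of matrices, \emph{J. Funct. Anal.} 262 (2012), 2272--2288.

\bibitem{Mohar} B. Mohar, Isoperimetric numbers of graphs, \emph{J. Combin. Theory Ser. B} 47 (1989), 274--291.

\bibitem{Novikoff} A. B. J. Novikoff, On convergence proofs for perceptrons, in \emph{Proc. Sympos. Math. Theory of Automata} (1962), 615--622.

\bibitem{Pauling} L. Pauling, The structure and entropy of ice and of other crystals with some randomness of atomic arrangement, \emph{J. Amer. Chem. Soc.} 57 (1935), 2680--2684.

\bibitem{Schrijver} A. Schrijver, Bounds on the number of Eulerian orientations, \emph{Combinatorica} 3 (1983), 375--380.

\bibitem{SZZ} H. Shen, R. Zhu and X. Zhu, An SPDE approach to perturbation theory of $\Phi^4_2$: asymptoticity and short distance behavior, \emph{Ann. Appl. Probab.} 33 (2023), 2600--2642.

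\bibitem{SVY} S. Srimani, J. Verstra\"ete and J. Yang, Counting Eulerian orientations in regular graphs, arXiv:2611.29726.

\end{thebibliography}

\end{document}
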